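\documentclass[10pt,journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\A}{\mathbf A}\newcommand{\B}{\mathbf B}\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathbf G}\newcommand{\I}{\mathbf I}\newcommand{\R}{\mathbf R}
\renewcommand{\S}{\mathbf S}\newcommand{\U}{\mathbf U}\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\mathbf p}\newcommand{\q}{\mathbf q}\newcommand{\w}{\mathbf w}
\newcommand{\x}{\mathbf x}\newcommand{\h}{\mathbf h}\renewcommand{\u}{\mathbf u}
\newcommand{\Sig}{\boldsymbol\Sigma}\newcommand{\Ps}{\boldsymbol\Psi}
\newcommand{\Gam}{\boldsymbol\Gamma}\newcommand{\Proj}{\boldsymbol\Pi}
\newcommand{\snr}{\mathsf{snr}}\newcommand{\mse}{\mathsf{mse}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\E}{\mathbb E}
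\newcommand{\as}{\xrightarrow{\mathrm{a.s.}}}

\begin{document}

\title{Covariance-Aided CSI Acquisition with Random Pilots in Massive MIMO:\\ A Short Proof of the Deterministic Equivalents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A base station that knows the spatial covariance matrices of its users can acquire channel state information (CSI) from non-orthogonal pilots. Decurninge, Ord\'o\~nez and Guillaud showed that, for random pilots, the estimation mean-square error (MSE) is asymptotically determined by a matrix fixed point equation. They also showed that, for random covariance matrices, it agrees with the MSE of orthogonal pilots of an explicit shorter length. We give a short, self-contained proof of both results. Stability of the fixed point follows from one comparison in the positive semidefinite order, and only scalar concentration inequalities are needed. The proof covers any number of antennas that is sublinear in the pilot length. It also shows that the lower bound on the block-trace of the resolvent, which the original theorems assume, holds automatically.
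\end{abstract}

\section{Introduction}

\noindent Uplink training in a massive MIMO system is expensive when every user needs an orthogonal pilot. Since spatial covariance matrices often have low rank, a base station (BS) that knows them can partly separate users whose pilots overlap \cite{Yin}. Decurninge, Ord\'o\~nez and Guillaud \cite{DOG} quantified this effect for $M$ antennas, $K+1$ users and random pilots of length $L$. Their main result is a deterministic equivalent for the MSE, accurate to $o(1/L)$. It is established first for fixed $M$ \cite[Thm.~2]{DOG}, then uniformly in $M$ \cite[Thm.~3]{DOG}, and finally in scalar form for random covariance matrices \cite[Thm.~4]{DOG}.

Their proof extends the resolvent method of Silverstein and Bai \cite{SB} to block matrices. It uses a block-trace lemma derived from the matrix Bernstein and Freedman inequalities, and a contraction estimate in a weighted norm. Random covariance matrices then require a second contraction estimate and a long moment computation. Moreover, the smallest eigenvalue of the normalized block-trace of the resolvent is \emph{assumed} to stay away from zero.

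The same type of fixed point equation appears elsewhere. For rank-one covariance matrices and fixed $M$, it describes multi-antenna CDMA \cite{HT,CM}. It also governs block Wishart matrices \cite{AMS,MS,KMP}, where it is studied for a complex spectral parameter. The main theorems of \cite{AMS,KMP} concern Gaussian vectors and blocks of bounded size. In the present problem the pilots may have heavy tails, the blocks grow, and the matrix weights are of order $L$.

The purpose of this paper is to prove Theorems 2, 3 and 4 of \cite{DOG} by a shorter route. The argument has three parts.
\begin{itemize}
\item \emph{Comparison replaces contraction.} The fixed point map is monotone and scalable. A few lines then show that the distance from a matrix to the solution is at most its residual in the equation, with constant one. The idea is that of Yates' interference functions \cite{Yates} and Thompson's metric \cite{Thompson}. It has been used for existence and uniqueness of deterministic equivalents, e.g., in \cite{HCD}. Here it supplies the error bound as well.
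\item \emph{Users are added one at a time.} One user moves the normalized block-trace by at most $M/L$, and the approximate fixed point equation restores the lower bound after each move. This proves the eigenvalue hypothesis of \cite{DOG}. It is a discrete form of the continuity argument used for local laws \cite{EY}.
\item \emph{Symmetry handles random covariance matrices.} The averaged equation is invariant under permutations of the antennas. Its solution is therefore scalar up to a rank-one term, and a single trace identifies it.
\end{itemize}
Concentration of block quadratic forms is reduced to the scalar case with a net, as in \cite[Lem.~13]{AMS} for Gaussian vectors. For the scalar case we apply Talagrand's inequality to the square root of the form, a known device (see \cite{VW}), after a truncation in the manner of \cite{FN}. No result of \cite{DOG} and no limit theorem of random matrix theory is used.

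Section~\ref{sec:pre} sets up the model and Section~\ref{sec:mse} expresses the MSE. Section~\ref{sec:large} states the results. The tools are collected in Appendix~\ref{app:pre}, and the theorems are proved in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:pre}

\noindent We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\preceq$ for the positive semidefinite order. For an $M\times M$ matrix $\Z$, the average of its singular values is denoted by $|\Z|_1$, so that $|\Z|_1\le\|\Z\|$. If $\R$ is an $L\times L$ array of $M\times M$ blocks, $\langle\R\rangle$ denotes the average of its $L$ diagonal blocks. This is $\frac1L\mathrm{blktr}[\R]$ in the notation of \cite{DOG}.

\subsection{Channel Model}

\noindent The channels $\h_k\sim\mathcal{CN}(\mathbf 0,\beta_k\Sig_k)$, $k=0,\dots,K$, are independent vectors in $\mathbb C^M$. We denote by $\Proj_k$ the orthogonal projector onto the range of $\Sig_k$. The non-zero eigenvalues of $\Sig_0$ are $\lambda_{0,1},\dots,\lambda_{0,r_0}$, with orthonormal eigenvectors $\u_{0,1},\dots,\u_{0,r_0}$.

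\subsection{Training Model}

\noindent User $k$ sends a pilot $\p_k\in\mathbb C^L$ with power $P_k$, and the BS observes
\[
\mathbf y=\sum_{k=0}^K\sqrt{P_k}\,(\p_k\otimes\I_M)\h_k+\mathbf n,\qquad \mathbf n\sim\mathcal{CN}(\mathbf 0,\sigma^2\I_{ML}).
\]
Let $\snr_k=\beta_kP_k/\sigma^2>0$, and let $\hat\h_0$ be the linear MMSE estimate of $\h_0$. The quantity of interest is $\mse_0=\frac1M\E\|\h_0-\hat\h_0\|^2$, computed for given pilots and covariance matrices.

\section{MSE of Covariance-Aided CSI Acquisition}\label{sec:mse}

\noindent For an $M\times M$ matrix $\B\succeq\mathbf 0$, define
\[
\X_k=\frac{\p_k\otimes\I_M}{\sqrt L},\qquad \Ps_k=L\,\snr_k\Sig_k,\qquad \C_k(\B)=\Ps_k(\I+\B\Ps_k)^{-1}.
\]
The interference enters through
\[
\R=\Big(\I+\sum_{k=1}^K\X_k\Ps_k\X_k^\dagger\Big)^{-1},\qquad \A=\langle\R\rangle,\qquad \B_0=\X_0^\dagger\R\X_0 .
\]

\begin{lemma}\label{lem:mse}
We have $\mse_0=\xi(\B_0)$, where
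\[
\xi(\B)=\frac{\beta_0}{M}\tr\big[\Sig_0(\I+L\,\snr_0\B\Sig_0)^{-1}\big]=\frac{\beta_0}{L\,\snr_0}\cdot\frac1M\tr\C_0(\B).
\]
\end{lemma}
\noindent\emph{Proof.} See Appendix~\ref{app:mse}.
\medskip

The proofs in \cite{DOG} work with this trace formula. The statements there display both the MSE and its equivalent as sums of the form
\begin{equation}\label{eq:diag}
\xi(\mathcal D\B)=\frac1M\sum_{i=1}^{r_0}\frac{\beta_0\lambda_{0,i}}{1+L\,\snr_0\lambda_{0,i}\,\u_{0,i}^\dagger\B\u_{0,i}},
\end{equation}
where $\mathcal D\B$ is the diagonal part of $\B$ in an eigenbasis of $\Sig_0$. The two formulas agree when $\B$ is diagonal in that basis, but not in general. We prove the results in both forms.\footnote{The same form must be used on both sides. Take $M=2$, $\Sig_0=\mathrm{diag}(\frac32,\frac12)$, $\beta_0=\snr_k=1$, $K=\lfloor L/2\rfloor$, and $\Sig_k=2\mathbf v\mathbf v^\dagger$ for $k\ge1$, with $\mathbf v=(1,1)^{\mathrm T}/\sqrt2$. The matrix $\S$ of Theorem~\ref{thm:det} tends to $\I-\frac12\mathbf v\mathbf v^\dagger$, so $L\xi(\S)\to\frac32$ while $L\xi(\mathcal D\S)\to\frac43$.}

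\section{Large-System Analysis}\label{sec:large}

\noindent Throughout, $L\to\infty$ and $K\le\alpha L$ for a constant $\alpha>0$. The ratio $\beta_0/\snr_0$ stays bounded. All other parameters may depend on $L$, and the random variables for different $L$ may be coupled in any way. Table~\ref{tab} compares our hypotheses with those of \cite{DOG}.

\begin{table}[h]
\centering\small
\begin{tabular}{p{2cm}p{8.3cm}p{4.6cm}}
\toprule
Result in \cite{DOG} & Hypotheses in \cite{DOG} & Hypotheses here\\
\midrule
Thm.~2 & $M$ fixed; $\lambda_{\min}(\A)$ bounded away from $0$ & $M=o(L)$ (Theorem~\ref{thm:det})\\
Thm.~3 & $M=O(L^\delta)$ with $\delta<1$; $\p_0$ has bounded entries; $\lambda_{\min}(\A)$ bounded away from $0$ uniformly in $M$ & $M=o(L)$ (Theorem~\ref{thm:det})\\
Thm.~4 & those of Thm.~3; $\liminf ML^{-2/3}>0$; bounded SNRs; $r_k/M$ bounded away from $0$ and $1$ & $M=o(L)$, $M\to\infty$ (Theorem~\ref{thm:rand})\\
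\bottomrule
\end{tabular}
\caption{Hypotheses needed in addition to the model assumptions.}\label{tab}
\end{table}

\subsection{Deterministic Covariance Matrices and Random Pilots}

\begin{assumption}[Random pilots]\label{as:pilot}
The entries of $\p_0,\dots,\p_K$ are independent, with mean zero, variance one, and eighth absolute moment at most a constant $\kappa$.
\end{assumption}

\begin{assumption}[Pilot length]\label{as:length}
There is a constant $\nu_0<1$ such that $\limsup_L\big\|\frac1L\sum_{k=1}^K\Proj_k\big\|\le\nu_0$ almost surely.
\end{assumption}

\noindent In \cite{DOG} this sum also includes $k=0$, which is a slightly stronger requirement. The fixed point equation is
\begin{equation}\label{eq:Gam}
\Gam_L=\sum_{k=1}^K\snr_k\Sig_k\big(\I+L\,\snr_k(\I+\Gam_L)^{-1}\Sig_k\big)^{-1}.
\end{equation}
In terms of $\S=(\I+\Gam_L)^{-1}$, it reads
\begin{equation}\label{eq:fp}
\S^{-1}=\I+\G(\S),\qquad\text{where}\quad \G(\Z)=\frac1L\sum_{k=1}^K\C_k(\Z).
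\end{equation}

\begin{theorem}\label{thm:det}
Let the covariance matrices be deterministic, let Assumptions~\ref{as:pilot} and~\ref{as:length} hold, and let $M=o(L)$. For large $L$, equation \eqref{eq:Gam} has a unique positive semidefinite solution,\footnote{It is positive definite exactly when the ranges of $\Sig_1,\dots,\Sig_K$ span $\mathbb C^M$.} and
\begin{equation}\label{eq:main}
L\,|\mse_0-\xi(\S)|\as0,\qquad L\,|\xi(\mathcal D\B_0)-\xi(\mathcal D\S)|\as0 .
\end{equation}
The convergence is uniform in the following sense. For $\nu,\eta\in(0,1)$ there are $c,c'>0$, depending only on $\alpha,\kappa,\nu,\eta$, such that whenever $M\le cL$ and $\|\frac1L\sum_{k=1}^K\Proj_k\|\le\nu$, we have $\S\succeq(1-\nu)\I$ and
\begin{equation}\label{eq:quant}
\Pr\big(\|\A-\S\|>\eta\ \text{ or }\ \|\B_0-\S\|>\eta\big)\le c'L^{-6/5}.
\end{equation}
If one such family of covariance matrices is given for each $M\le cL$, with common pilots, then \eqref{eq:quant} also bounds the probability of the union of these events over $M$.
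\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:det}.
\medskip

In particular, $\liminf_L\lambda_{\min}(\A)\ge1-\nu_0$ almost surely. The sufficient conditions for such a bound given in \cite[Prop.~1]{DOG} are therefore not needed in this regime.

\subsection{Random Covariance Matrices and Random Pilots}

\begin{assumption}[Random covariance matrices]\label{as:cov}
For $k\ge1$, $\Sig_k=\frac1{r_k}\sum_{i=1}^{r_k}\x_{k,i}\x_{k,i}^\dagger$ with $1\le r_k\le M$. The vectors $\x_{k,i}\in\mathbb C^M$ are independent of each other and of the pilots. Each has i.i.d.\ entries with mean zero, variance one, and eighth absolute moment at most $\kappa$.
\end{assumption}

\noindent For $s>0$, put
\begin{equation}\label{eq:omega}
\tau_k=\frac{r_k}M,\qquad d_k(s)=1+\tau_k+\frac{\tau_k}{sL\,\snr_k},\qquad
\omega_k(s)=\frac{2\tau_k}{d_k(s)+\sqrt{d_k(s)^2-4\tau_k}} .
\end{equation}
The scalar equation of \cite[Prop.~2]{DOG} is then
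\begin{equation}\label{eq:gamma}
\gamma_L=\frac{1+\gamma_L}{L}\sum_{k=1}^K\omega_k\Big(\frac1{1+\gamma_L}\Big).
\end{equation}

\begin{theorem}\label{thm:rand}
Let $\Sig_0$ be deterministic, let Assumptions~\ref{as:pilot}--\ref{as:cov} hold, and let $M\to\infty$ with $M=o(L)$. Equation \eqref{eq:gamma} has a unique nonnegative solution, and $s_\star=(1+\gamma_L)^{-1}$ satisfies $1-\frac1L\sum_{k=1}^K\tau_k\le s_\star\le1$. Moreover, $|\S-s_\star\I|_1\as0$ and
\begin{equation}\label{eq:main2}
L\,\Big|\mse_0-\frac1M\sum_{i=1}^{r_0}\frac{\beta_0\lambda_{0,i}}{1+s_\star L\,\snr_0\lambda_{0,i}}\Big|\as0 .
\end{equation}
The same holds with $\xi(\mathcal D\B_0)$ in place of $\mse_0$.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:rand}.
\medskip

Thus random pilots of length $L$ perform like orthogonal pilots of length $s_\star L$, as found in \cite{DOG}. Since $\|\S-s_\star\I\|\le1$, we also recover the limit $\frac1M\|\S-s_\star\I\|_F^2\as0$ of \cite[Prop.~2]{DOG}.

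\section{Conclusions}

\noindent The deterministic equivalents of \cite{DOG} follow from a leave-one-out identity, scalar concentration, and the monotonicity of the fixed point map. This route removes the eigenvalue hypothesis, the boundedness conditions and the lower bound on the growth rate of $M$.

It does not settle the conjecture in \cite{DOG} that $M$ may be proportional to $L$, because Lemma~\ref{lem:conc} below fails at $M=L$. Indeed, if $\R$ is the projector onto the antisymmetric tensors of $\mathbb C^L\otimes\mathbb C^L$, then $\langle\R\rangle=\frac{L-1}{2L}\I$, whereas $\X^\dagger\R\X=\frac1{2L}(\|\p\|^2\I-\p\p^\dagger)$ is singular.

\appendices

\section{Preliminary Results}\label{app:pre}

\noindent Besides Brouwer's fixed point theorem, we use three standard facts.
\begin{itemize}
\item \emph{Talagrand's inequality} \cite[Thm.~2.1.13]{Tao}. If $\q\in\mathbb C^L$ has independent entries of modulus at most $T$, and $\phi:\mathbb C^L\to\mathbb R$ is convex and $1$-Lipschitz, then $\Pr(|\phi(\q)-\E\phi(\q)|\ge t)\le c_1e^{-c_0t^2/T^2}$, with absolute constants $c_0,c_1>0$. By integration, $\operatorname{Var}\phi(\q)\le c_1T^2/c_0$.
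\item \emph{Hoeffding's inequality} \cite{Hoeffding}. A sum of $K$ independent variables with values in $[0,b]$ differs from its mean by at least $t$ with probability at most $2e^{-2t^2/(Kb^2)}$.
\item \emph{Nets} \cite[Secs.~4.2, 4.4]{Vershynin}. The unit sphere of $\mathbb C^M$ has a $\frac14$-net $\mathcal N$ with at most $81^M$ points, and $\|\Z\|\le2\max_{\u\in\mathcal N}|\u^\dagger\Z\u|$ for every Hermitian $\Z$.
\end{itemize}

\begin{lemma}\label{lem:C}
Let $\B,\B'\succeq\mathbf 0$.
\begin{itemize}
\item[(a)] $\C_k(\B)-\C_k(\B')=\C_k(\B)(\B'-\B)\C_k(\B')$.
\item[(b)] If $\B\succeq\B'/t$ with $t\ge1$, then $\C_k(\B)\preceq t\,\C_k(\B')$.
\item[(c)] If $\B\succeq s\I$ with $s>0$, then $\mathbf 0\preceq\C_k(\B)\preceq\Proj_k/s$.
\item[(d)] If $\B,\B'\succeq s\I$ with $s>0$, then $\frac1M|\tr\C_k(\B)-\tr\C_k(\B')|\le s^{-2}|\B-\B'|_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\Ps_k=\U\mathbf D\U^\dagger$ with $\mathbf D\succ\mathbf 0$ and $\U^\dagger\U=\I$. Then $\C_k(\B)=\U(\mathbf D^{-1}+\U^\dagger\B\U)^{-1}\U^\dagger$. Part (a) is the resolvent identity. Parts (b) and (c) hold because inversion reverses the order. Part (d) follows from (a) and (c).
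\end{proof}

\begin{proposition}[Stability by comparison]\label{prop:stab}
Let $0<\nu<1$. Let $\G$ be any continuous map from positive definite to positive semidefinite $M\times M$ matrices such that, for all $t\ge1$ and $s>0$,
\begin{equation}\label{eq:G}
\Y\succeq\Z/t\ \Longrightarrow\ \G(\Y)\preceq t\,\G(\Z),\qquad\qquad \Z\succeq s\I\ \Longrightarrow\ \G(\Z)\preceq\frac\nu s\I .
\end{equation}
Then $\S^{-1}=\I+\G(\S)$ has exactly one positive definite solution, and $(1-\nu)\I\preceq\S\preceq\I$. Moreover, every $\mathbf 0\prec\A\preceq\I$ satisfies
\begin{equation}\label{eq:stab}
\|\A-\S\|\le\|\A^{-1}-\I-\G(\A)\| .
\end{equation}
\end{proposition}
\begin{proof}
The map $\Z\mapsto(\I+\G(\Z))^{-1}$ sends the compact convex set $\{(1-\nu)\I\preceq\Z\preceq\I\}$ into itself, so it has a fixed point $\S$ there.

Next, let $\Y,\Z\succ\mathbf 0$ and $a\ge b>0$ satisfy $\Y^{-1}\preceq a\I+\G(\Y)$ and $\Z^{-1}\succeq b\I+\G(\Z)$. We claim that $\Z\preceq(a/b)\Y$. Let $t$ be the least number with $\Z\preceq t\Y$, or equivalently $\Y^{-1}\preceq t\Z^{-1}$. If $t>a/b$, then
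\[
\Y^{-1}\preceq a\I+t\,\G(\Z)\preceq t\Z^{-1}-(tb-a)\I\prec t\Z^{-1},
\]
which contradicts the minimality of $t$.

Let $\rho$ be the right side of \eqref{eq:stab}. Since $\|\A-\S\|\le1$, we may assume $\rho<1$. Apply the claim with $(\Y,\Z,a,b)=(\A,\S,1+\rho,1)$ and with $(\S,\A,1,1-\rho)$. This gives $(1-\rho)\A\preceq\S\preceq(1+\rho)\A$, hence \eqref{eq:stab}. Every solution is $\preceq\I$ and has $\rho=0$, so the solution is unique.
\end{proof}

By Lemma~\ref{lem:C}, the map $\G$ in \eqref{eq:fp} is continuous, and it satisfies \eqref{eq:G} when $\|\frac1L\sum_{k=1}^K\Proj_k\|\le\nu$.

For a set $J$ of users and $k\in J$, define
\[
\R_J=\Big(\I+\sum_{i\in J}\X_i\Ps_i\X_i^\dagger\Big)^{-1},\qquad \A_J=\langle\R_J\rangle,\qquad \B_{J,k}=\X_k^\dagger\R_{J\setminus k}\X_k .
\]

\begin{lemma}[Leaving one user out]\label{lem:loo}
For arbitrary pilots and $k\in J$,
\begin{gather}
\Ps_k\X_k^\dagger\R_J\X_k=\C_k(\B_{J,k})\B_{J,k},\label{eq:wood}\\
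\A_J+\frac1L\sum_{i\in J}\C_i(\B_{J,i})\B_{J,i}=\I,\label{eq:loo}\\
\|\A_J-\A_{J\setminus k}\|\le M/L.\label{eq:rank}
\end{gather}
\end{lemma}
\begin{proof}
The resolvent identity $\R_{J\setminus k}-\R_J=\R_{J\setminus k}\X_k\Ps_k\X_k^\dagger\R_J$ gives $\B_{J,k}=(\I+\B_{J,k}\Ps_k)\X_k^\dagger\R_J\X_k$, which implies \eqref{eq:wood}.

The blocks of $\X_i$ are multiples of $\I_M$, so $\langle\X_i\Z\rangle=\frac1L\Z\X_i$ for every $M\times ML$ matrix $\Z$. Applying $\langle\cdot\rangle$ to $\R_J+\sum_{i\in J}\X_i\Ps_i\X_i^\dagger\R_J=\I$ and using \eqref{eq:wood} gives \eqref{eq:loo}.

Finally, $\R_{J\setminus k}-\R_J$ lies between $\mathbf 0$ and $\I$ and has rank at most $M$. Hence $\A_{J\setminus k}-\A_J$ is positive semidefinite with trace at most $M/L$.
\end{proof}

\begin{lemma}[Block quadratic forms]\label{lem:conc}
Let $\p\in\mathbb C^L$ have entries as in Assumption~\ref{as:pilot}, and let $0<\theta<1$. There are $c,c'>0$ depending only on $\kappa,\theta$, and an event $\mathcal H$ determined by $\p$ with $\Pr(\mathcal H)\le c'L^{-11/5}$, such that the following holds. For every $M\le cL$ and every $ML\times ML$ matrix $\mathbf 0\preceq\R\preceq\I$ independent of $\p$, the matrix $\X=(\p\otimes\I_M)/\sqrt L$ satisfies
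\[
\Pr\big(\{\|\X^\dagger\R\X-\langle\R\rangle\|>\theta\}\setminus\mathcal H\big)\le c'e^{-cL}.
\]
\end{lemma}
\begin{proof}
We may assume that $\R$ is deterministic and, by enlarging $c'$, that $L$ is large. Put $\delta=\theta/30$ and $T=(\kappa/\delta^2)^{1/6}$. Split $\p=\q+\w$, where $\q$ keeps the entries of modulus at most $T$ and $\w$ keeps the others. Then $\E|w_\ell|^2\le\kappa T^{-6}=\delta^2$.

Let $\mathcal H=\{\|\w\|^2>3\delta^2L\}$ and $z=L^{4/5}$. Some $|w_\ell|^2$ exceeds $z$ with probability at most $L\kappa z^{-4}$. Since $e^x\le1+2x$ on $[0,1]$, we have $\E\exp(\min(|w_\ell|^2,z)/z)\le e^{2\delta^2/z}$. Markov's inequality therefore gives
\[
\Pr(\mathcal H)\le L\kappa z^{-4}+e^{(2-3)\delta^2L/z}=\kappa L^{-11/5}+e^{-\delta^2L^{1/5}} .
\]

Fix a unit vector $\u\in\mathbb C^M$ and let $\phi(\x)=\|\R^{1/2}(\x\otimes\u)\|$. This seminorm is convex and $1$-Lipschitz, and
\[
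\phi(\p)^2=L\,\u^\dagger\X^\dagger\R\X\u,\qquad \E\phi(\p)^2=L\,\u^\dagger\langle\R\rangle\u\le L .
\]
We pass from $\phi(\p)$ to $(\E\phi(\p)^2)^{1/2}$ in four steps:
\begin{align*}
|\phi(\p)-\phi(\q)|&\le\|\w\|\le2\delta\sqrt L&&\text{outside }\mathcal H,\\
|\phi(\q)-\E\phi(\q)|&\le\delta\sqrt L&&\text{except with probability }c_1e^{-c_0\delta^2L/T^2},\\
|\E\phi(\q)-(\E\phi(\q)^2)^{1/2}|&\le(\operatorname{Var}\phi(\q))^{1/2}\le\delta\sqrt L&&\text{for large }L,\\
|(\E\phi(\q)^2)^{1/2}-(\E\phi(\p)^2)^{1/2}|&\le(\E\|\w\|^2)^{1/2}\le\delta\sqrt L&&\text{by Minkowski's inequality.}
\end{align*}
The two middle steps use Talagrand's inequality. Together these give $|\u^\dagger(\X^\dagger\R\X-\langle\R\rangle)\u|\le5\delta(2+5\delta)\le\theta/2$. A union bound over the net completes the proof, with $c=c_0\delta^2/(6T^2)$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:mse}}\label{app:mse}

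\begin{proof}
The vector $\tilde\h_k=\sqrt{LP_k}\,\h_k/\sigma$ has covariance $\Ps_k$, and $\mathbf y/\sigma=\sum_k\X_k\tilde\h_k+\mathbf n/\sigma$. Take $J=\{0,\dots,K\}$ in \eqref{eq:wood}. The error covariance for $\tilde\h_0$ is then
\[
\Ps_0-\Ps_0\X_0^\dagger\R_J\X_0\Ps_0=\Ps_0-\C_0(\B_0)\B_0\Ps_0=\C_0(\B_0).
\]
Multiply by $\sigma^2/(LP_0)=\beta_0/(L\,\snr_0)$ and take the normalized trace.
\end{proof}

The map $\mathcal D$ preserves lower bounds $\B\succeq s\I$ and does not increase $|\cdot|_1$. Hence Lemma~\ref{lem:C}(d) gives, for $\B,\B'\succeq s\I$,
\begin{equation}\label{eq:lip}
L\max\big\{|\xi(\B)-\xi(\B')|,\ |\xi(\mathcal D\B)-\xi(\mathcal D\B')|\big\}\le\frac{\beta_0}{\snr_0\,s^2}\,|\B-\B'|_1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:det}}\label{app:det}

\begin{proof}
Suppose that $\|\frac1L\sum_{k=1}^K\Proj_k\|\le\nu$ and put $\epsilon=1-\nu$. Proposition~\ref{prop:stab} gives the existence and uniqueness of $\S$, and $\S\succeq\epsilon\I$. It suffices to prove \eqref{eq:quant}. Indeed, taking $\nu\in(\nu_0,1)$, the Borel--Cantelli lemma then gives $\|\B_0-\S\|\as0$, and \eqref{eq:main} follows from \eqref{eq:lip}.

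\emph{(i) The good event.} Let $\theta=\min\{\epsilon/12,\ \eta/2,\ \eta\epsilon^2/(64\alpha)\}$. Take $c$ from Lemma~\ref{lem:conc}, reduced if necessary so that $c\le\theta$. Write $[j]=\{1,\dots,j\}$, and let $\mathcal G$ be the event
\[
\|\B_0-\A\|\le\theta,\qquad \|\B_{[j],k}-\A_{[j]\setminus k}\|\le\theta\quad\text{for all }1\le k\le j\le K .
\]
In each of these inequalities the pilot is independent of the resolvent. There is one exceptional event $\mathcal H$ for each pilot, so Lemma~\ref{lem:conc} yields
\[
\Pr(\mathcal G^c)\le(K+1)c'L^{-11/5}+(K^2+1)c'e^{-cL}=O(L^{-6/5}).
\]
The events $\mathcal H$ do not depend on $M$. A union over $M\le cL$ thus affects only the exponential term, and the bound remains $O(L^{-6/5})$. From now on we work on $\mathcal G$, where \eqref{eq:rank} gives $\|\B_{[j],k}-\A_{[j]}\|\le2\theta$.

\emph{(ii) The approximate equation.} For $\Y,\Z\succeq s\I$, Lemma~\ref{lem:C}(a) gives
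\[
\C_k(\Y)\Y\Z^{-1}-\C_k(\Z)=\C_k(\Y)\,(\Y-\Z)\,\big(\Z^{-1}-\C_k(\Z)\big).
\]
By Lemma~\ref{lem:C}(c), the first and last factors have norm at most $1/s$. Suppose that $\A_{[j]}$ and all $\B_{[j],k}$ are $\succeq\frac\epsilon4\I$. Multiplying \eqref{eq:loo} on the right by $\A_{[j]}^{-1}$, we obtain
\begin{equation}\label{eq:res}
\Big\|\A_{[j]}^{-1}-\I-\frac1L\sum_{k=1}^j\C_k(\A_{[j]})\Big\|\le\alpha\cdot\frac{16}{\epsilon^2}\cdot2\theta\le\frac\eta2 .
\end{equation}

\emph{(iii) Adding the users.} We show by induction on $j$ that $\A_{[j]}\succeq\frac\epsilon2\I$ and that \eqref{eq:res} holds. For $j=0$ this is clear, since $\A_\emptyset=\I$. Suppose that $\A_{[j-1]}\succeq\frac\epsilon2\I$. By \eqref{eq:rank} and (i), the matrices $\A_{[j]}$ and $\B_{[j],k}$ are all $\succeq(\frac\epsilon2-3\theta)\I\succeq\frac\epsilon4\I$. Hence \eqref{eq:res} holds for $j$. Together with Lemma~\ref{lem:C}(c), it implies
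\[
\|\A_{[j]}^{-1}\|\le2+\nu\|\A_{[j]}^{-1}\| ,
\]
so that $\A_{[j]}\succeq\frac\epsilon2\I$. This closes the induction.

For $j=K$, \eqref{eq:res} and \eqref{eq:stab} give $\|\A-\S\|\le\eta/2$. Therefore $\|\B_0-\S\|\le\eta/2+\theta\le\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rand}}\label{app:rand}

\begin{proof}
Equation \eqref{eq:gamma} says that $g(s_\star)=1$, where $g(s)=s+\frac1L\sum_{k=1}^K\omega_k(s)$. By \eqref{eq:omega}, each $\omega_k$ is continuous and increasing, tends to $0$ as $s\to0$, and is at most $\tau_k$. This proves the existence and uniqueness of $s_\star$ and its bounds. It also shows that
\begin{equation}\label{eq:scalarstab}
|s-s_\star|\le|g(s)-1|\qquad\text{for all }s>0 .
\end{equation}

Fix $\nu\in(\nu_0,1)$ and put $\epsilon=1-\nu$. Almost surely, $\|\frac1L\sum_{k=1}^K\Proj_k\|\le\nu$ for large $L$. Applying \eqref{eq:quant} conditionally on the covariance matrices, we get $\|\B_0-\S\|\as0$, and $\S\succeq\epsilon\I$ for large $L$. It remains to compare $\S$ with $s_\star\I$.

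\emph{(i) Averaging.} For deterministic $\Z\succ\mathbf 0$, let $\bar\G(\Z)=\E\G(\Z)$. The norm $\|\frac1L\sum_{k=1}^K\Proj_k\|$ is at most $\alpha$, so by Fatou's lemma its expectation is at most $\nu$ for large $L$. By Lemma~\ref{lem:C}, the map $\bar\G$ is then continuous and satisfies \eqref{eq:G}. Let $\bar\S$ be the solution of $\bar\S^{-1}=\I+\bar\G(\bar\S)$. It is deterministic, and $\epsilon\I\preceq\bar\S\preceq\I$.

For a unit vector $\u$, the quantity $\u^\dagger\G(\bar\S)\u$ is a sum of $K$ independent terms in $[0,1/(\epsilon L)]$. Hoeffding's inequality and the net give
\[
\Pr\big(\|\G(\bar\S)-\bar\G(\bar\S)\|>2t\big)\le2\cdot81^M e^{-2t^2\epsilon^2L/\alpha}.
\]
This is summable in $L$ because $M=o(L)$. By \eqref{eq:stab} with $\A=\bar\S$,
\[
\|\bar\S-\S\|\le\|\bar\G(\bar\S)-\G(\bar\S)\|\as0 .
\]

\emph{(ii) Symmetry.} For a permutation matrix $\mathbf Q$, the matrices $\mathbf Q\Ps_k\mathbf Q^\dagger$ and $\Ps_k$ have the same law. Hence $\bar\G(\mathbf Q\Z\mathbf Q^\dagger)=\mathbf Q\bar\G(\Z)\mathbf Q^\dagger$, and uniqueness forces $\mathbf Q\bar\S\mathbf Q^\dagger=\bar\S$. It follows that $\bar\S$ is $s\I$ plus a multiple of the all-ones matrix. For $M\ge2$ the number $s$ is an eigenvalue of $\bar\S$, so
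\[
\epsilon\le s\le1,\qquad |\bar\S-s\I|_1\le1/M .
\]
Take the normalized trace of the equation for $\bar\S$, replace $\bar\S$ by $s\I$ using Lemma~\ref{lem:C}(d), and multiply by $s$. Since $s\,\C_k(s\I)=\I-(\I+s\Ps_k)^{-1}$, the result is
\begin{equation}\label{eq:trace}
s+\frac1L\sum_{k=1}^K(1-\E a_k)=1+O(1/M),\qquad\text{where}\quad a_k=\frac1M\tr(\I+s\Ps_k)^{-1}.
\end{equation}

\emph{(iii) The scalar problem.} We show that $1-\E a_k=\omega_k(s)+o(1)$ uniformly in $k$. This is a form of the Marchenko--Pastur law \cite{MP}, and it follows from the lemmas already proved. Fix $k$, and put $\psi=sL\,\snr_k/\tau_k$ and $f(b)=\psi b/(1+\psi b)$. Then
\[
s\Ps_k=\frac\psi M\sum_{i=1}^{r_k}\x_{k,i}\x_{k,i}^\dagger .
\]
This is the model of Lemma~\ref{lem:loo}, with $r_k$ users, pilots $\x_{k,i}$ of length $M$, and blocks of size one. Let $b_i\ge0$ denote its leave-one-out quadratic forms. Then \eqref{eq:loo} reads
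\[
a_k+\frac1M\sum_{i=1}^{r_k}f(b_i)=1 .
\]
By Lemma~\ref{lem:conc}, \eqref{eq:rank} and a union bound over $i\le r_k\le M$, the quantity $\Delta=\max_i|b_i-a_k|$ tends to $0$ in probability, uniformly in $k$ and $\psi$.

The number $\omega_k(s)$ is the smaller root of $\omega^2-(1+\tau_k+1/\psi)\omega+\tau_k=0$. Equivalently, $m=1-\omega_k(s)\in[0,1]$ satisfies
\[
m+\tau_kf(m)=1 .
\]
If $a_k>m+\Delta$, then every $b_i$ exceeds $m$. As $f$ is increasing, this gives $a_k+\frac1M\sum_if(b_i)>m+\tau_kf(m)$, although both sides equal $1$. The case $a_k<m-\Delta$ is excluded in the same way. Thus $|a_k-m|\le\min(\Delta,1)$, and $\E a_k=m+o(1)$ uniformly in $k$.

Substituting in \eqref{eq:trace} gives $g(s)\to1$, so $s-s_\star\to0$ by \eqref{eq:scalarstab}. Combining the three steps,
\[
|\S-s_\star\I|_1\le\|\S-\bar\S\|+\frac1M+|s-s_\star|\as0 ,
\]
and hence $|\B_0-s_\star\I|_1\as0$. Almost surely, both $\B_0$ and $s_\star\I$ are $\succeq\frac\epsilon2\I$ for large $L$. The sum in \eqref{eq:main2}, with its factor $\frac1M$, equals $\xi(s_\star\I)$ by \eqref{eq:diag}. Both remaining assertions now follow from \eqref{eq:lip}.
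\end{proof}

\end{document}
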